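\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill$\Box$\medskip}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\D{{\mathcal{D}}}
\def\cE{{\mathcal{E}}}
\def\cH{{\mathcal{H}}}
\def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}
\def\cQ{{\mathcal{Q}}}
\def\cT{{\mathcal{T}}}
\def\cU{{\mathcal{U}}}
\def\SP{{\rm SP}}
\def\GL{{\rm GL}}
\def\Un{{\rm U}}
\def\Hom{{\rm Hom}}
\def\Sym{{\rm Sym}}
\def\Cone{{\rm Cone}}

\title{Uniform Non-injectivity for\\ Algebraic Cycles of a Fixed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
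Let $\D(d)$ be the limit of the Chow varieties of cycles of degree $d$ as dimension and codimension increase. We prove that there are absolute constants $k_0$ and $\varepsilon>0$ such that the kernel of $\pi_k(\D(d))\to\pi_k(\D(\infty))$ has rank at least $d^{\varepsilon k}$ for all $d\geq2$ and all $k\geq k_0$. Thus the injectivity asked about by Lawson and Michelsohn fails for every $d\ge 2$, and for every $k$ beyond a bound that does not depend on $d$.
\end{abstract}

\section{Introduction}

Write $C_{p,d}(\P^n)$ for the Chow variety of effective $p$-cycles of degree $d$ in complex projective $n$-space, with its analytic topology. Using algebraic suspension and linear inclusions, Lawson and Michelsohn \cite{LM} formed the spaces
$$\D(d)=\lim_{p,q\to\infty}C_{p,d}(\P^{p+q}).$$
Adding a fixed linear space gives inclusions
$$BU=\D(1)\subset\D(2)\subset\cdots\subset\D(\infty)\simeq\prod_{i\geq1}K(\Z,2i),$$
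where the product is weak. They showed that $\pi_*(\D(1))$ injects into $\pi_*(\D(\infty))$, and asked:

\begin{question}
Does $\pi_k(\D(d))$ inject into $\pi_k(\D(\infty))$ for the other values of $d$?
\end{question}

Hu \cite{H1} proved that for $d=2$ injectivity fails for some $k\leq9$. Chen, Hu and Ma \cite{CHM} showed, again for $d=2$, that the rational kernel first appears at $k=8$ and is nonzero for infinitely many $k$.

As $\D(\infty)$ is the union of the $\D(d)$, one might expect injectivity to hold in a range of $k$ that grows with $d$. Our first main result shows that there is no such range.

\begin{theorem}\label{main}
There are absolute constants $k_0$ and $\varepsilon>0$ such that
$${\rm rank}\,\ker\big(\pi_k(\D(d))\to\pi_k(\D(\infty))\big)\ \geq\ d^{\,\varepsilon k}$$
for every $d\geq2$ and every $k\geq k_0$. In particular, for all these $d$ and $k$ the map is not injective, and the two groups are not abstractly isomorphic.
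\end{theorem}

We do not determine the least possible $k_0$, which is at least $8$ by \cite{CHM}. Remark \ref{explicit} gives some explicit degrees.

The uniformity in $d$ comes from our second main result. It provides varieties of arbitrarily large degree with a bounded number of moduli, which acquire no new moduli when the dimension and codimension are increased.

\begin{theorem}\label{second}
There is an integer $\delta>0$ such that, for every large prime $\ell$, the variety $C_{5,\delta\ell^4}(\P^9)$ contains a smooth $\GL_{10}$-invariant open set of dimension $100$ consisting of irreducible scrolls. For all $p\geq5$ and $n\geq p+4$, the $p$-dimensional cones in $\P^n$ over these scrolls form an open subset of $C_{p,\delta\ell^4}(\P^n)$.
\end{theorem}

By a theorem of Hua, every large $d$ is, in many ways, the degree of a sum of boundedly many such scrolls and linear spaces. Each way gives an open set of cycles carrying a compactly supported cohomology class of bounded degree. In Section \ref{sec:2} we construct spheres that detect these classes and show that they generate a free Lie algebra. Theorem \ref{second} is proved in Section \ref{sec:3}.

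\begin{remark}{\rm
By the stability theorem of \cite{H1}, Theorem \ref{main} gives the same lower bound for the rank of $\pi_k(C_{p,d}(\P^n))$ when $k_0\leq k\leq\min\{2p+1,2(n-p)\}$. This is incompatible with the assertion in \cite[Theorem 1]{H2} that $C_{p,d}(\P^n)\to\lim_dC_{p,d}(\P^n)$ is always $2d$-connected. The inductive step there lifts a map $f:S^k\to C_{p+1,d}(\P^{n+1})$ through the suspension map, whereas Lawson's construction provides such a lift only for a multiple of the family of cycles $f$, which has larger degree. We do not use \cite{H2}.}
\end{remark}

\section{Homotopy groups of the space of algebraic cycles of degree $d$}\label{sec:2}

We regard cycles as $r$-dimensional cones in $\C^N$, and write
$$C_d=C_d(r,N)=C_{r-1,d}(\P^{N-1}),$$
with the reduced structure given by Chow forms. The points of the Grassmannian $G=C_1$ are called \emph{planes}, and $\Lambda_0$ is the fixed plane that defines $C_d\subset C_{d+1}$. The sums of $d$ planes form the symmetric product $\SP^d(G)\subset C_d$. The limit $\D(d)$ is taken along $Y\mapsto Y\times\C$ and $Y\mapsto Y\times0$, and we increase $r$ and $N-r$ whenever necessary. Cohomology has rational coefficients unless stated otherwise.

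A vector bundle $\eta$ on a finite complex $B$, embedded in a trivial bundle, is a family of linear spaces. The \emph{twist} of $f:B\to C_d$ by $\eta$ is the family $f\times\eta:b\mapsto f(b)\times\eta_b$, again of degree $d$. This is a case of the join pairing of \cite{LM}.

We use three known facts.

\begin{itemize}
\item[(F1)] $C_{p,d}(\P^n)$ is simply connected, and its map to $\D(d)$ is bijective on $\pi_k$ for $k\leq\min\{2p+1,2(n-p)\}$ \cite{L,H1}. Hence each $\pi_k(\D(d))$ is finitely generated.
\item[(F2)] The equivalence $\D(\infty)\simeq\prod K(\Z,2i)$ is given by integral classes $\tau_i$ which are additive under addition of cycles, and which restrict on $G$ to the Chern classes of the universal quotient bundle \cite{L,LM}.
\item[(F3)] $\SP^{m-1}(G)\to\SP^m(G)$ is $(m-1)$-connected. This follows from homological stability for symmetric products \cite[\S22]{St}, both spaces being simply connected.
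\end{itemize}

We begin with four lemmas. Compactly supported classes on open sets are always extended by zero.

\begin{lemma}\label{free}
Let $\Omega\subset C_d$ be open and $u\in H^a_c(\Omega)$, with $a\geq2$. Let $x:\Sigma\to C_d$ be a map from a finite wedge of spheres of dimensions greater than $a$. If the classes $x^*(u\phi)$, $\phi\in H^*(\Omega)$, span $\widetilde H^*(\Sigma)$, then $x$ is injective on rational homotopy groups.
\end{lemma}

\bp Finitely many classes $\phi$ of positive degree suffice. They define a map from $\Omega$ to a connected product $Y$ of Eilenberg--MacLane spaces. Represent $u$ by a map $C_d\to K=K(\Q,a)$ which equals the base point outside a compact subset of $\Omega$. Together these give a map
$$C_d\to H=(K\times Y)/(*\times Y),$$
and the composite $\Sigma\to H$ is injective on rational homology.

The projection $H\to K$ has a section, so the homotopy groups of its homotopy fiber $F$ inject into those of $H$. Since $H$ is the homotopy pushout of $K\times Y\leftarrow Y\to *$, the fiber $F$ is the homotopy pushout of
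$$Y\leftarrow K(\Q,a-1)\times Y\to K(\Q,a-1).$$
This is a join, hence a simply connected suspension. As $H^a(\Sigma)=0$, the map $\Sigma\to H$ lifts to $F$, and the lift is injective on rational homology.

The rational homotopy Lie algebra of a simply connected suspension is free, and the Hurewicz map identifies its indecomposables with the reduced homology \cite[Theorem 24.5]{FHT}. So $\Sigma\to F$ sends free generators to part of a free generating set. \qe

Let $C_d^{\geq m}\subset C_d$ be the closed set of cycles that contain at least $m$ planes as components, counted with multiplicity.

\begin{lemma}\label{conn}
For $1\leq m\leq d$, addition of $\Lambda_0$ is an $(m-1)$-connected map $C_{d-1}^{\geq m-1}\to C_d^{\geq m}$.
\end{lemma}

\bp The sum map $\SP^m(G)\times C_{d-m}\to C_d^{\geq m}$ is onto. The preimage of $C_d^{\geq m+1}$ is $\SP^m(G)\times C_{d-m}^{\geq1}$, and the map is injective outside this preimage. These are compact triangulable pairs, so $C_d^{\geq m}$ is the homotopy pushout of
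$$\SP^m(G)\times C_{d-m}\longleftarrow\SP^m(G)\times C_{d-m}^{\geq1}\longrightarrow C_d^{\geq m+1}.$$
Addition of $\Lambda_0$ maps the diagram for $(d-1,m-1)$ to the diagram for $(d,m)$. The lemma follows from (F3) by descending induction on $m$, starting at $m=d$. \qe

\begin{lemma}\label{twist}
Let $B$ be the product of a compact torus (possibly a point) and $\P^n$, $n\ge1$.
\begin{itemize}
\item[\rm(i)] For each $f:B\to\SP^d(G)$ there are a map $\mu:B\to B$, bijective on rational cohomology, and a bundle $\eta$ such that $(f\circ\mu)\times\eta$ is null-homotopic in $\D(\infty)$.
\item[\rm(ii)] There is an integer $j(B)$, depending only on $B$, such that any map $B\to\SP^d(G)$ which is null-homotopic in $\D(\infty)$ is null-homotopic in $\D(\max\{d,j(B)\})$.
\end{itemize}
\end{lemma}

\bp (i) Put $\tau(f)=d+\sum_{i\geq1}f^*\tau_i$. Then $\tau(f\times\eta)=\tau(f)c(\eta)^{-1}$. Indeed, it suffices to check this universal identity after pulling back from $\SP^d(G)$ to $G^d$, where it follows from (F2) and the Whitney formula.

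The class $\tau(f)/d$ is the total Chern class of an element $\xi\in\widetilde K(B)\otimes\Q$. Let $\mu$ be a self-map acting by multiplication by $M$ on $H^1$ of the torus and on $H^2(\P^n)$. It multiplies each monomial of positive degree by a positive power of $M$. So for sufficiently divisible $M$, the element $\mu^*\xi$ is the reduced class of a bundle $\eta$. Then all $\tau_i$ vanish on $(f\circ\mu)\times\eta$, also integrally, because $H^*(B;\Z)$ is torsion free.

(ii) By (F3) we may assume that the map lands in $\D(m)$ with $m=\dim B$. By (F1), the groups $\pi_i(\D(\infty),\D(m'))$ are finitely generated, and their direct limit over $m'$ is zero. So for each $m'$ there is an $m''$ such that they map to zero in $\pi_i(\D(\infty),\D(m''))$ for all $i\leq m+1$. Applying this once for each cell, we compress any map $(\Cone(B),B)\to(\D(\infty),\D(m))$, relative to $B$, into a $\D(j)$ with $j$ independent of the map. \qe

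For a reduced cone $Y$, let $\cN(Y)$ be the space of sections of the normal bundle of the smooth locus of $\P(Y)\subset\P^{N-1}$. A holomorphic family of cycles through $Y$ has a normal velocity in $\cN(Y)$. The next lemma is a version for cycles of Kodaira's completeness criterion \cite{Ko}.

\begin{lemma}\label{open}
Let $M\to C_d$ be a holomorphic map from a manifold, sending $m$ to a reduced cycle $Y$. If the normal velocity map $T_mM\to\cN(Y)$ is bijective, then $M\to C_d$ is locally biholomorphic at $m$.
\end{lemma}

\bp We show that the normal velocity factors through an injective linear map $T_YC_d\to\cN(Y)$ on the Zariski tangent space. Then $T_mM\to T_YC_d$ is bijective, which proves the lemma.

Let $y$ be a smooth point of $\P(Y)$. Choose general affine coordinates $(z,w_1,\dots,w_{N-r})$, with $z\in\C^{r-1}$. The center of each projection $(z,w_i)$ misses the join of $y$ with $\P(Y)$. So the projected cycle is a hypersurface whose equation has a simple root in $w_i$ at the image of $y$. For $Y'$ near $Y$, the equation of the projected cycle is a specialization of the Chow form $R_{Y'}$. By the implicit function theorem, $\P(Y')$ is near $y$ a graph $w=\varphi(Y',z)$, where $\varphi$ is holomorphic in $z$ and in the coefficients of $R_{Y'}$. Thus the universal cycle is smooth over $C_d$ at $(Y,y)$, and each $v\in T_YC_d$ defines an element of $\cN(Y)$, given locally by $\partial_v\varphi$.

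Suppose this element is zero. Let $\Pi$ be a projective subspace of codimension $r$ through $y=(z_0,w_0)$. The form $R_{Y'}$ vanishes on the translate of $\Pi$ by $(0,\varphi(Y',z_0)-w_0)$. Differentiating along $v$ gives $(\partial_vR)(\Pi)=0$. As $y$ varies, these $\Pi$ are dense in the divisor of $R_Y$ on the Grassmannian, and this divisor is reduced. Hence $\partial_vR$ is a multiple of $R_Y$, that is, $v=0$. \qe

We now state the precise form of Theorem \ref{second}. Let $V=V_1\oplus\cdots\oplus V_5$ with $V_i=\C^2$. Let $S^1\subset\Un(V)$ act on $V_i$ with weight $i$, and write $H^*(BS^1)=\Q[t]$. Let $T$ be the compact torus of real dimension $10$. The \emph{vertex} of a cone is the space of translations that preserve it.

Given a $\GL(V)$-invariant manifold $\cU$ of six-dimensional cones in $V$, let $\cU(r,N)$ be the manifold of triples $(W',W,X)$, where $W'\subset W\subset\C^N$ are subspaces of dimensions $r-6$ and $r+4$, and $X\subset W/W'\cong V$ belongs to $\cU$. To such a triple we attach the preimage $Y\subset W$ of $X$.

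\begin{proposition}\label{rigid}
There is an integer $\delta>0$ such that, for every large prime $\ell$, the variety $C=C_{\delta\ell^4}(6,10)$ has a smooth $\GL(V)$-invariant open subset $\cU_\ell$ of dimension $100$ with the following properties.
\begin{itemize}
\item[\rm(a)] Each $X\in\cU_\ell$ is the affine cone over a reduced irreducible scroll. It is smooth in codimension one, spans $V$, and has vertex $0$. At each point of $\cU_\ell(r,N)$, the normal velocity map to $\cN(Y)$ is bijective.
\item[\rm(b)] There are a $\Un(V)$-orbit $O\subset\cU_\ell$, a class $\theta\in H^{105}_{\Un(V)}(C,C-O)$, and a map
$$f_\ell:(D^{15},S^{14})\times T\to(C,C^{\geq\ell})$$
into the fixed locus of $S^1$, such that in $S^1$-equivariant cohomology $f_\ell^*\theta$ is a nonzero multiple of $t^{40}[D^{15}\times T]$. Brackets denote the orientation class in cohomology relative to the boundary.
\item[\rm(c)] As a map of $D^{15}\times T$ to the fixed locus, $f_\ell$ is homotopic to a family of sums of planes.
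\end{itemize}
\end{proposition}

By (a), $W'$ and $W$ are the vertex and the span of $Y$. So Lemma \ref{open} identifies $\cU_\ell(r,N)$ with an open subset of $C_{\delta\ell^4}(r,N)$, and Theorem \ref{second} follows. For the rest of this section we assume Proposition \ref{rigid}.

\subsection*{Cohomology classes}

For a virtual bundle $\xi$ and an even integer $m$, consider the Schur polynomial
$$\rho_m(\xi)=\det\big(c_{m+i-j}(\xi)\big)_{1\leq i,j\leq m}\in H^{2m^2}.$$
We recall its standard properties \cite[I.3]{Ma}. It satisfies $\rho_m(-\xi)=\rho_m(\xi)$. On a difference of bundles of rank $m$ with Chern roots $x_i$ and $y_j$, it is the resultant $\prod_{i,j}(x_i-y_j)$. Hence it vanishes on a difference of two bundles of rank less than $m$. On a bundle of rank at least $m$, it is a nonzero polynomial in the Chern roots with nonnegative coefficients.

Fix $g\geq0$, $e\geq2$ and distinct large primes $\ell_1,\dots,\ell_g$, and put
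$$d=\delta(\ell_1^4+\cdots+\ell_g^4)+e,\qquad M=\prod_{i=1}^g\cU_{\ell_i}(r,N)\times G^e.$$
Let $W_1,\dots,W_{g+e}$ be the bundles on $M$ formed by the spans of the $g+e$ cones. They have rank $r+4$ or $r$. Let $M^\circ\subset M$ be the open set where $\dim(W_i\cap W_j)\leq r-2$ for all $i\neq j$. Let $\Omega$ be the image of $M^\circ$ under the sum map
$$\sigma:\prod_{i=1}^gC_{\delta\ell_i^4}\times G^e\to C_d.$$
On $M^\circ$ the cones $Y_i$ meet each other in codimension at least two, so $\cN(\sum Y_i)=\bigoplus\cN(Y_i)$ by Hartogs' theorem. By Lemma \ref{open}, $\Omega$ is open and $M^\circ\to\Omega$ is a covering, whose group is the symmetric group permuting the $e$ planes. Comparing the numbers and degrees of components shows that $\sigma^{-1}(\Omega)=M^\circ$. It also shows that the image of $\sigma$ misses the open set attached to any other set of $g$ primes with the same $d$ and $e$.

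The manifold $\cU_{\ell_i}(r,N)$ is the bundle with fiber $\cU_{\ell_i}$ associated with the Hermitian bundle $W/W'$ on a flag manifold. So $\theta$ defines a class $\theta_i\in H^{105}_c(\cU_{\ell_i}(r,N))$. Set $m=2$ if $g=0$, and $m=6$ otherwise. Consider
\begin{equation}\label{class}
\prod_{i=1}^g\theta_i\cdot\prod_{1\le i<j\le g+e}\rho_m(W_i-W_j)\ \in H_c^a(M),\qquad a=105g+2m^2\binom{g+e}{2}.
\end{equation}

This class comes from $H^a_c(M^\circ)$. To see this, consider the locus where $\dim(W_i\cap W_j)\geq r-1$, in the product of the two Grassmannians. It is the image of the smooth projective variety of triples $(\Pi,W_i,W_j)$ with $\Pi\subset W_i\cap W_j$ of dimension $r-1$. On that variety $W_i-W_j=W_i/\Pi-W_j/\Pi$ is a difference of bundles of rank less than $m$, so $\rho_m(W_i-W_j)$ vanishes. By \cite[Proposition 8.2.7]{De}, a class on a smooth variety that vanishes on a smooth proper variety surjecting onto a subvariety vanishes on that subvariety. Thus each $\rho_m(W_i-W_j)$ lifts to cohomology relative to its locus, and the claim follows.

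Lift (\ref{class}) to $H_c^a(M^\circ)$, take the transfer to $\Omega$, and divide by $e!$. Since (\ref{class}) is symmetric in the planes, this gives $u\in H^a_c(\Omega)$ such that the image of $\sigma^*u$ in $H^a_c(M)$ is (\ref{class}). Likewise there is $\phi\in H^4(\Omega)$ with
\begin{equation}\label{phi}
\sigma^*\phi=\sum_{i<j}c_1(W_i-W_j)^2.
\end{equation}
The expressions (\ref{class}) and (\ref{phi}) do not change when all the cones are twisted by the same bundle. Nor do they change when $r$ and $N-r$ increase. So the evaluations below remain valid at all later stages of the limit $\D(d)$.

\subsection*{Spheres that detect the classes}

Put $P=\P^{a+6}$ and $t=c_1(\cO(1))$. We treat sums of planes first.

\begin{proposition}\label{small}
Let $g=0$ and $d=e\geq2$. For $s=1,2,3$, the class $u\phi^s$ is nonzero on some element of $\pi_{a+4s}(C_d)$.
\end{proposition}

\bp Let $\xi$ be a family of planes over $P$, with $r$ large, and let $y,z$ be integers. Put $W=\xi\oplus\cO(y)$, embedded in the trivial bundle. For each integer $x$ there is a surjection $W\to\cO(x)$, and its kernel has class $\xi+\cO(y)-\cO(x)$. A nowhere zero section of $\Sym^jW^*\otimes\cO(jy)$ defines a family of hypersurfaces of degree $j$ in the fibers of $W$. Any two such sections are homotopic through nowhere zero sections, because the rank exceeds $\dim_\C P$. Taking products of linear forms, we find that the $j$-fold plane $j\xi$ is homotopic in $C_j$ to the sum of
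\begin{itemize}
\item one plane of class $\xi+\cO(y)-\cO(y+(j-1)z)$, and
\item $j-1$ copies of a plane of class $\xi+\cO(y)-\cO(y-z)$.
\end{itemize}

Start from the constant family $d\Lambda_0$. Apply this move to the multiple plane for $j=d,d-1,\dots,2$, with parameters $y_j,z_j$. Call $W_j$ the plane split off at step $j$, and $W_1$ the one that remains. The family $W_1+\cdots+W_d$ is null-homotopic in $C_d$, and for $i<j$
\begin{align*}
W_i-W_j={}&\big[\cO(y_j+(j-1)z_j)-\cO(y_j-z_j)\big]+\sum_{i<h<j}\big[\cO(y_h)-\cO(y_h-z_h)\big]\\
&+\big[\cO(y_i)-\cO(y_i+(i-1)z_i)\big],
\end{align*}
where the last bracket is zero for $i=1$. If $j\geq3$, setting $z_h=0$ for $h<j-1$ leaves exactly two brackets, whose four roots are in general distinct. So $\rho_2(W_i-W_j)$ is $t^4$ times a nonzero polynomial in the parameters. Choose integer parameters at which these polynomials do not vanish, and such that $x_\pm=y_2\pm z_2$ are distinct and nonzero.

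Over $S^2\times P$, add to $W_1$ the Hopf line bundle of $S^2$, with first Chern class $\beta$. Add a trivial line to each of the other $W_i$. Now
$$\rho_2(W_1-W_2)=-x_+x_-(x_+-x_-)\,\beta t^3.$$
Modulo $\beta$, the other factors of (\ref{class}) and the class (\ref{phi}) are nonzero multiples of powers of $t$. Hence $u\phi^s$ has nonzero pullback to $S^2\times P$.

Our map is null-homotopic on $*\times P$, so it extends to
$$(S^2\times P)\cup\Cone(*\times P)\simeq S^2\wedge P_+.$$
This is a simply connected suspension, so its reduced rational homology is spanned by spheres. \qe

In Proposition \ref{small} the degree $a=4d(d-1)$ grows with $d$. In the next proposition it is independent of the primes.

\begin{proposition}\label{large}
Fix $g\geq1$ and $e\geq2$. There is an $\ell_0=\ell_0(g,e)$ with the following property. If all $\ell_i\geq\ell_0$, then for $s=1,2,3$ there is an element of $\pi_{a+4s}(C_d)$ on which $u\phi^s$ is nonzero, and on which the classes attached to all other sets of $g$ primes with the same $d$ and $e$ vanish.
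\end{proposition}

\bp Put $\Delta=(D^{15})^g$ and $B=T^g\times P$. Let $P'$ be a second copy of $P$, with generator $t'$. These spaces depend only on $g$ and $e$. Put $j=j(P')$ and choose
$$\ell_0>j+j(B)+e+\dim(\Delta\times B),$$
large enough for Proposition \ref{rigid} to apply.

\emph{Step 1: a relative family.} The cones $f_{\ell_i}$ are $S^1$-invariant, so they define cones in the fibers of the bundle $\bigoplus_{h=1}^5V_h\otimes\cO(h)$ on $P$. Twist the $i$-th family by $\cO(i)^{\oplus6}$ and add the $g$ families. We obtain
$$f:(\Delta,\partial\Delta)\times B\to(C_{d-e},C_{d-e}^{\geq\ell_0}).$$
Next apply Lemma \ref{twist}(i) to the sum of the planes $\cO(i)^{\oplus6}$, $1\leq i\leq e$, over $P'$. This gives an ordered sum of planes $\gamma:P'\to C_e$ which is null-homotopic in $\D(\infty)$.

By (\ref{class}), (\ref{phi}) and Proposition \ref{rigid}(b), the pullback of $u\phi^s$ under $f+\gamma$ is
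\begin{equation}\label{rel}
[\Delta\times T^g]\cdot R(t,t')\ \in H^*\big((\Delta,\partial\Delta)\times P'\times B\big),
\end{equation}
where $R$ is a nonzero constant times $t^{40g}\phi^s\prod_{h<i}\rho_6(W_h-W_i)$. Each factor is a nonzero polynomial:
\begin{itemize}
\item for two scrolls, $\rho_6$ is a nonzero multiple of $t^{36}$;
\item for two planes, it is a nonzero multiple of $t'^{\,36}$;
\item for a scroll and a plane, its value at $t'=0$ is the Schur polynomial in sixteen positive multiples of $t$;
\item $\phi$ is a sum of squares of rational linear forms, not all zero.
\end{itemize}
So $R\neq0$, and $R$ is divisible by $t'$ because $e\geq2$. Its degree is less than $a+6$, so (\ref{rel}) is nonzero.

\emph{Step 2: closing the boundary.} We glue two homotopies, as in a Toda bracket. By Lemma \ref{conn} we may deform $f$, as a map of pairs, so that on $\partial\Delta\times B$
$$f=f'+j\Lambda_0,\qquad f':\partial\Delta\times B\to C_{d-e-j}^{\geq\ell_0-j}.$$
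By Lemma \ref{twist}(ii), $\gamma+j\Lambda_0$ extends to $\widehat\gamma:\Cone(P')\to C_{e+j}$. Form the join
$$J=(\Delta\times P')\cup J_0,\qquad J_0=\partial\Delta\times\Cone(P').$$
Define $\Phi:J\times B\to C_d$ as $f+\gamma$ on $\Delta\times P'\times B$, and as $f'+\widehat\gamma$ on $J_0\times B$.

The cycles in $\Omega$ contain exactly $e$ planes. The cycles over $J_0\times B$ contain more, and so do those over $\partial\Delta\times P'\times B$ throughout the deformation of $f$. Hence $\Phi^*(u\phi^s)$ is the image of (\ref{rel}) under
$$H^*((J,J_0)\times B)\to H^*(J\times B).$$
Since $J_0\simeq S^{15g-1}$, the kernel of this map is $[\Delta]\otimes H^*(B)$. As $t'$ divides $R$, we get $\Phi^*(u\phi^s)\neq0$. For any other set of primes the relative class is zero, because the original family $f+\gamma$ misses the corresponding open set.

\emph{Step 3: passing to spheres.} Take a base point $*\in\Delta\times P'\subset J$. By Proposition \ref{rigid}(c), the restriction of $\Phi$ to $*\times B$ is homotopic to a map into $\SP^d(G)$. Take $\mu$ and $\eta$ for this map from Lemma \ref{twist}(i), and replace $\Phi$ by $(\Phi\circ(1\times\mu))\times\eta$. Twisting preserves the number of planes in a cycle, as well as (\ref{class}) and (\ref{phi}). So the pullbacks of Step 2 change only by the automorphism $(1\times\mu)^*$.

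Since $d\geq j(B)$, the new map is null-homotopic in $C_d$ on $*\times B$. It therefore extends to
$$(J\times B)\cup\Cone(*\times B)\simeq J\wedge B_+.$$
The cohomology of this space injects into that of $J\times B$, because $*\times B$ is a retract. It is a simply connected suspension, because $J$ is the $15g$-fold suspension of $P'$. So its reduced rational homology is spanned by spheres, and the proposition follows. \qe

\noindent{\bf Proof of Theorem \ref{main}.}\hspace{2mm}
Let $R_s(n)$ count the ordered representations of $n$ as a sum of $s$ fourth powers of primes. Hua's asymptotic formula \cite[Chapters VII, VIII]{Hua} implies, for $s\geq17$, that $R_s(n)=O(n^{s/4-1})$ for all $n$, and that
$$R_s(n)\gg n^{s/4-1}(\log n)^{-s}\quad\hbox{for large } n\equiv s \pmod{240}.$$

Take $g=20$. Write each large $d$ as $\delta n+e$ with $n\equiv20\pmod{240}$ and $2\leq e<240\delta+2$. Only finitely many $e$ occur, so $a$ and $\ell_0(20,e)$ are bounded independently of $d$. There are $\gg n^4(\log n)^{-20}$ representations of $n$ by $20$ primes. By the bounds for $R_{19}$ and $R_{18}$, only $O(n^{15/4})$ of them use a prime below $\ell_0$ or a repeated prime. So there is a $d_0$ such that, for $d\geq d_0$, Proposition \ref{large} applies to $\nu\geq d$ different sets of primes. For $2\leq d<d_0$ we use Proposition \ref{small} instead, and put $\nu=1$. In all cases $a$ is even and bounded by an absolute constant.

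We obtain a map to $C_d$ from a wedge $\Sigma$ with $\nu$ spheres in each of the dimensions $a+4$, $a+8$ and $a+12$. Apply Lemma \ref{free} to the union of the $\nu$ disjoint open sets and the sum of the classes $u$. The lemma applies at every later stage of the limit, so $\pi_*(\Sigma)\otimes\Q$ injects into $\pi_*(\D(d))\otimes\Q$.

Give $\pi_k$ the degree $k-1$. Then $\pi_*(\Sigma)\otimes\Q$ is the free graded Lie algebra on $\nu$ generators in each of the degrees $a+3$, $a+7$ and $a+11$. Fix a generator $y$ of degree $a+11$. As $z_1\cdots z_h$ runs through the words in the generators of the first two degrees, the brackets
$$[z_1,[z_2,\dots[z_h,y]\dots]]$$
are linearly independent. Indeed, in the tensor algebra the only term of this bracket that ends in $y$ is $z_1\cdots z_hy$.

Put $b=(a+3)(a+7)$. The two factors are coprime, so there is a word of every degree at least $b$. There are at least $2\nu$ words of degree $b$. Concatenating such words, we find
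$${\rm rank}\,\pi_k(\D(d))\geq(2\nu)^{\lfloor(k-a-12)/b\rfloor-1}\qquad\hbox{for }k\geq a+12+b.$$
The group $\pi_k(\D(\infty))$ has rank at most one. The numbers $a$ and $b$ are bounded, and $2\nu$ is at least a fixed positive power of $d$ for all $d\geq2$. The theorem follows. \qe

\begin{remark}\label{explicit}{\rm
With $g=1$ and $e=2$, Proposition \ref{large} shows that $\pi_{325}(\D(\delta\ell^4+2))$ is infinite for every large prime $\ell$, whereas $\pi_{325}(\D(\infty))=0$. With $g=5$ and $e=2$, it shows that the rank of $\pi_{2041}(\D(d))$ is unbounded in $d$. For this one needs only that there are $\gg(x/\log x)^5$ sets of five primes between $\ell_0$ and $x$, and at most $5x^4$ values of $\sum\ell_i^4$.}
\end{remark}

\section{Proof of Theorem \ref{second}}\label{sec:3}

It remains to prove Proposition \ref{rigid}. The scrolls will be ruled over abelian covers of the Klein quartic. Abelian covers are a known source of rigid varieties; compare the Hirzebruch--Kummer coverings studied in \cite{BC}.

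\subsection*{The curves}

Let $\omega=(1+\sqrt{-7})/2$ and $E=\C/\Z[\omega]$. Let $\Gamma$ be the Klein quartic, a smooth plane quartic, embedded in its Jacobian $A$. It is known that $A\cong E^3$ \cite{El,Pr}. Choose a $\Z[\omega]$-basis $\lambda_1,\lambda_2,\lambda_3$ of $\Hom(A,E)$, and put
$$\lambda_4=\lambda_1+\lambda_2+\lambda_3,\qquad\lambda_5=\lambda_1+\omega\lambda_2+\bar\omega\lambda_3.$$
Using $\omega+\bar\omega=1$, one sees from the minors that any two of the $\lambda_i$ belong to a basis, any three are linearly independent, and any four contain a basis.

We may assume that the degrees $\delta_i=\deg(\lambda_i|_\Gamma)$ are distinct. Indeed, the degree is a positive definite Hermitian form on $\Hom(A,E)$. If we replace $\lambda_2,\lambda_3$ by $\lambda_2+n\lambda_1,\lambda_3+3n\lambda_1$ and let $n\to\infty$, the ratios $\delta_i/(n^2\delta_1)$ tend to $0,1,9,16,11$. Put $\delta=2\sum\delta_i$.

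For a prime $\ell$, let $Z\subset A$ be the preimage of $\Gamma$ under multiplication by $\ell$. It is an \'etale cover of $\Gamma$, and it is connected because $H_1(\Gamma;\Z)=H_1(A;\Z)$. The map $\lambda_i|_Z$ has degree $\ell^4\delta_i$.

\begin{lemma}\label{curve}
{\rm(i)} For large primes $\ell$ we have $h^0(N_{Z/A})=3$.

{\rm(ii)} For a line bundle $H$ on $A$, the restriction $H^0(A,H)\to H^0(Z,H)$ is bijective once $\ell$ exceeds a bound depending only on the numerical class of $H$.
\end{lemma}

\bp (i) We have $H^0(N_{Z/A})=\bigoplus_\eta H^0(N_{\Gamma/A}\otimes\eta)$, the sum being over the $\ell$-torsion line bundles $\eta$ on $\Gamma$. Let $K$ be the canonical bundle of $\Gamma$. The bundle $N_{\Gamma/A}$ has rank two and determinant $K$, and its dual is the kernel of $H^0(K)\otimes\cO\to K$. Hence
$$H^0(N_{\Gamma/A}\otimes\eta)=\ker\big(H^0(K)\otimes H^0(K\otimes\eta)\to H^0(K^2\otimes\eta)\big).$$
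For trivial $\eta$ this kernel is $\Lambda^2H^0(K)$, of dimension three, since $\Gamma$ lies on no conic. For nontrivial $\eta$, the system $|K\otimes\eta|$ is a pencil, and it has a base point only if $\eta\cong\cO(x-y)$ for some $x,y\in\Gamma$. If there is no base point, the base point free pencil trick identifies the kernel with $H^0(\eta^{-1})=0$.

It therefore suffices to show that the surface $\Gamma-\Gamma\subset A$ has only finitely many torsion points. By Raynaud's theorem \cite{R}, this holds if it contains no translate of a nonzero abelian subvariety. Such a subvariety of $E^3$ contains an elliptic curve. The difference map is injective off the diagonal, because $\Gamma$ is not hyperelliptic. So we would obtain a curve of geometric genus one in $\Gamma\times\Gamma$, which is impossible.

(ii) The smooth surface $\SP^2(\Gamma)$ embeds in $A$ as a theta divisor $\Theta$, and it contains $\Gamma$ as an ample divisor. Let $\Theta_\ell$ be the preimage of $\Theta$ under multiplication by $\ell$. For large $\ell$, the class $\Theta_\ell-H\equiv\ell^2\Theta-H$ is ample on $A$. The class $Z-H$ on $\Theta_\ell$ is numerically the pullback of $\Gamma-\ell^{-2}H|_\Theta$, so it is ample too. By Kodaira vanishing, both restrictions
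$$H^0(A,H)\to H^0(\Theta_\ell,H)\to H^0(Z,H)$$
are bijective. \qe

Let $\wp:E\to\P^1$ be the quotient by $\pm1$. For $b\in E^5$, define
$$F_i=\wp\circ(\lambda_i+b_i):A\to\P(V_i),\qquad L_i=F_i^*\cO(1).$$
We identify $F_i^*T_{\P(V_i)}$ with $L_i^2$. The numerical class of $L_i$ does not depend on $b$. Any two of the $\lambda_i$ belong to a basis, so the K\"unneth formula and Lemma \ref{curve}(ii) give, for large $\ell$ and all $b$,
\begin{equation}\label{sections}
\begin{gathered}
H^0(Z,L_i)=V_i^*,\qquad H^0(Z,L_i\otimes L_j)=V_i^*\otimes V_j^*\quad(i\neq j),\\
H^0(Z,L_i^2)=H^0(E,\wp^*T_{\P^1})=\mathfrak{sl}(V_i)\oplus\C\,\partial F_i/\partial b_i.
\end{gathered}
\end{equation}

\begin{lemma}\label{inj}
For large primes $\ell$ and general $b$, the map $H^1(T_Z)\to\bigoplus_iH^1(Z,L_i^2)$ induced by the $dF_i$ is injective.
\end{lemma}

\bp Put $\cT=\bigoplus L_i^2$. The map $dF:T_A\to\cT$ has rank three except where at least three of the points $\lambda_i+b_i$ lie in $E[2]$. This exceptional set is finite, and it misses $Z$ for general $b$. On its complement $A^\circ$ we have an exact sequence of bundles
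$$0\to T_A\to\cT\to\cQ\to0.$$
Removing finitely many points from a threefold does not change $H^0$ or $H^1$ of a vector bundle.

We claim that $H^1(A,T_A)\to H^1(A,\cT)$ is injective. An element of $H^1(A,T_A)$ is an antilinear endomorphism $\psi$ of the Lie algebra of $A$. By the K\"unneth formula, the kernel of the map $H^1(\cO_A)\to H^1(L_i^2)$ given by the derivative of $\wp$ is $\lambda_i^*H^1(\cO_E)$. So if $\psi$ maps to zero, then $\lambda_i\psi=c_i\bar\lambda_i$ for constants $c_i$. The equation for $i=4$ gives $c_1=c_2=c_3$. The equation for $i=5$ then gives
$$c_1(1,\omega,\bar\omega)=c_5(1,\bar\omega,\omega).$$
Hence $c_1=0$ and $\psi=0$, as claimed. It follows that $h^0(A^\circ,\cQ)=20-3=17$.

The bundle $\cQ$ has rank two and determinant $\det\cT$. Dualizing therefore gives an exact sequence on $A^\circ$
$$0\to\cQ\to\cT^*\otimes\det\cT\to T_A^*\otimes\det\cT\to0.$$
The last two terms are sums of line bundles on $A$ with numerical classes independent of $b$ and $\ell$. Applying Lemma \ref{curve}(ii) to them, we get $h^0(Z,\cQ)=17$. Now the sequence
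$$0\to N_{Z/A}\to\cT|_Z/T_Z\to\cQ|_Z\to0$$
and Lemma \ref{curve}(i) give $h^0(\cT|_Z/T_Z)\leq20=h^0(\cT|_Z)$. Since $H^0(T_Z)=0$, the map $H^0(\cT|_Z)\to H^0(\cT|_Z/T_Z)$ is onto. This proves the lemma. \qe

\subsection*{The scrolls}

Put $\cE=\bigoplus L_i|_Z$. The total space of $\cE^*$ is
$$\widetilde X=\{(z,v_1,\dots,v_5)\in Z\times V:\ v_i\in F_i(z)\}.$$
Let $X_b$ be its push-forward to $V$. This is a six-dimensional cone of degree $\deg\cE=\delta\ell^4$. It is invariant under the torus $S=(\C^*)^5$ that scales the $V_i$. We get a morphism
$$\Psi:\GL(V)/S\times E^5\to C=C_{\delta\ell^4}(6,10),\qquad(hS,b)\mapsto hX_b,$$
whose source has dimension $100$.

\begin{lemma}\label{embed}
For general $b$, the map $\widetilde X\to V$ is an immersion outside a set of codimension three. It is an isomorphism onto its image outside a set of codimension two.
\end{lemma}

\bp The map fails to be an immersion at $(z,v)$ exactly when $v_i=0$ for every $i$ such that $F_i|_Z$ is unramified at $z$. If $F_i|_Z$ ramifies at $z$, then either $d\lambda_i$ kills $T_zZ$, or $\lambda_i(z)+b_i\in E[2]$. The first case occurs for at most two $i$. For general $b$, the second occurs for at most one $i$. So at least two of the $v_i$ must vanish, and for all but finitely many $z$ all five must vanish. This proves the first assertion.

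Let $I\subset\{1,\dots,5\}$, and consider the pairs $z\neq z'$ with $F_i(z)=F_i(z')$ for all $i\in I$. Let $I_0\subset I$ be the set of indices with $\lambda_i(z)=\lambda_i(z')$. Then $|I_0|\leq3$, and if $|I_0|=3$ then $z-z'$ lies in a finite set. So the conditions indexed by $I_0$, which do not involve $b$, define a set of pairs of dimension at most $4-|I_0|$. For $i\in I-I_0$ we have $\lambda_i(z+z')=-2b_i$. Hence for general $b$ our pairs form a set of dimension at most $4-|I|$. It is empty for $|I|=5$ and finite for $|I|=4$.

Taking $I=\{i:v_i\neq0\}$, we see that the points of $\widetilde X$ which share their image with another point lie in a set of codimension two. The map is proper, so the second assertion follows. \qe

\noindent{\bf Proof of Proposition \ref{rigid}(a).}\hspace{2mm}
Let $b$ be general and $X=X_b$. By Lemma \ref{embed}, $X$ is reduced, irreducible and smooth in codimension one. By Hartogs' theorem, functions and normal fields on its smooth locus may be computed on the open set $\widetilde X^\circ\subset\widetilde X$ where the map to $V$ is an immersion.

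The functions homogeneous of degree $n$ form the space $H^0(Z,\Sym^n\cE)$. By (\ref{sections}) this is $0$, $\C$, $V^*$ for $n<0$, $n=0$, $n=1$ respectively. In particular $X$ spans $V$.

Let $\pi:\widetilde X\to Z$ be the projection. Since $V_i/L_i^{-1}\cong L_i$, the normal bundle on $\widetilde X^\circ$ is the cokernel of
$$\pi^*T_Z\to\pi^*\cE,\qquad\xi\mapsto(dF_i(\xi)\otimes v_i)_i.$$
The complement of $\widetilde X^\circ$ has codimension at least three, so $H^0$ and $H^1$ of these two bundles may be computed on $\widetilde X$. Let $\cN_n$ be the space of normal fields whose coefficients are homogeneous of degree $n$, so that $\cN(X)=\cN_1$. We get exact sequences on $Z$
\begin{multline*}
0\to H^0(T_Z\otimes\Sym^{n-1}\cE)\to H^0(\cE\otimes\Sym^n\cE)\to\cN_n\\
\to H^1(T_Z\otimes\Sym^{n-1}\cE)\to H^1(\cE\otimes\Sym^n\cE).
\end{multline*}
Hence $\cN_n=0$ for $n<0$, and $\cN_0=H^0(\cE)$ is the space $V$ of translations. In particular the vertex of $X$ is $0$. By Lemma \ref{inj} and (\ref{sections}),
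$$\cN_1=H^0(\cE\otimes\cE)=\bigoplus_{i\neq j}\Hom(V_j,V_i)\oplus\bigoplus_i\big(\mathfrak{sl}(V_i)\oplus\C\,\partial F_i/\partial b_i\big).$$
This says that the normal velocity map of $\Psi$ at $(S,b)$ is bijective. Let $\cU_\ell$ be the set of all $hX_b$ with $b$ general. By Lemma \ref{open}, it is open in $C$ and smooth of dimension $100$.

Finally let $Y=X\times W'\times0\subset V\oplus W'\oplus W''$. Expand a normal field of $Y$ in a power series along $W'$. The coefficients are homogeneous normal fields and $W''$-valued functions on the smooth locus of $X$, of degree at most one. By the above,
$$\cN(Y)=\cN(X)\oplus\Hom(W',V)\oplus\Hom(V\oplus W',W'').$$
The last two summands form the tangent space of the flag manifold. So $\cN(Y)$ is the tangent space of $\cU_\ell(r,N)$. \qe

The construction of $X_b$ applies to any effective $1$-cycle on $\prod\P(V_i)$: pull it back to the total space of the sum of the five tautological line bundles, and push forward to $V$. This operation is continuous and produces $S$-invariant cones. It takes the curve $F_*Z$ to $X_b$. It takes a \emph{line}, by which we mean a curve on which four coordinates are constant, to a plane.

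Let $\cH\cong\mathbb R^{15}$ be the set of $h=(h_1,\dots,h_5)$, where $h_i\in{\rm SL}(V_i)$ is positive Hermitian. We take $T=E^5$ and consider the family
$$f:\cH\times T\to C,\qquad f(h,b)=hX_b.$$

\begin{lemma}\label{bubble}
Let $\ell\geq3$. Every limit of cycles $f(h,b)$ with $h\to\infty$ lies in $C^{\geq\ell}$.
\end{lemma}

\bp Pass to a sequence along which $b$ and the curves $hF_*Z$ converge. We may also assume that each $h_i$ either converges or tends to infinity. In the second case we may assume that there are $p_i,q_i\in\P(V_i)$ such that $h_i\to q_i$ locally uniformly off $p_i$, and $h_i^{-1}\to p_i$ locally uniformly off $q_i$. Say $h_1\to\infty$. Write $F_i^\infty$ for the limit of $F_i$.

The fiber of $F_1^\infty|_Z$ over $p_1$ contains a coset of $(\ker\lambda_1)[\ell]$, which has $\ell^4$ points. For $i\neq1$, a fiber of $F_i^\infty$ meets this coset in at most $2\ell^2$ points. So at least $\ell^4-8\ell^2\geq\ell$ points $z$ of the coset satisfy $F_i^\infty(z)\neq p_i$ for every $i\neq1$ with $h_i\to\infty$.

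Fix $w\neq q_1$. For each such $z$ there are points $z'\to z$ in $Z$ with $h_1F_1(z')=w$, because $h_1^{-1}(w)\to p_1$. The other four coordinates $h_iF_i(z')$ converge to a point $y(z)$ that does not depend on $w$. So for general $w$, the limit curve meets the divisor with first coordinate $w$ in a cycle that contains $\sum_z(w,y(z))$. Therefore the limit curve contains the sum of lines $\sum_z\P(V_1)\times\{y(z)\}$. \qe

\noindent{\bf Proof of Proposition \ref{rigid}(b).}\hspace{2mm}
Choose a regular value $X_*=X_{b_*}$ of $\Psi:\Psi^{-1}(\cU_\ell)\to\cU_\ell$, and let $O=\Un(V)X_*$. The identity component of the stabilizer of $X_*$ in $\GL(V)$ is $S$. So $O$ has real dimension $95$ and real codimension $105$.

Suppose that $hX_b=\kappa X_*$ with $h\in\cH$ and $\kappa\in\Un(V)$. Then $\kappa$ normalizes $S$, so it permutes the $V_i$. The two cones determine their curves in $\prod\P(V_i)$, and the five degrees $2\ell^4\delta_i$ of these curves are distinct. Hence $\kappa$ lies in $\prod\Un(V_i)$, a connected group that centralizes $S$. In particular this holds for the stabilizer of $X_*$ in $\Un(V)$.

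Fix an orientation of the Lie algebra of $\Un(V)$ modulo that of $\Un(V)\cap S$. By the preceding paragraph, it defines an invariant orientation of $O$, and at every point of $O$ in the image of $f$ this orientation is the one given by the infinitesimal action. Let $\theta\in H^{105}_{\Un(V)}(C,C-O)$ be the equivariant Thom class of $O$ in the complex manifold $\cU_\ell$.

Let $f(h,b)\in O$. Near $(hS,b)$ the equivariant map $\Psi$ is biholomorphic. So we may compute $f^*\theta$ locally in $\GL(V)/S\times E^5$, using the $\Un(V)$-orbit of $(hS,b)$ in place of $O$. There the fixed locus of $S^1$ is locally $\prod{\rm PGL}(V_i)\times E^5$. By polar decomposition, $\cH\times T$ is a transversal slice to the orbit inside this fixed locus. The rest of the normal space of the orbit is
$$\Big(\bigoplus_{i\neq j}\Hom(V_i,V_j)\Big)\Big/\{\hbox{skew-Hermitian elements}\}\ \cong\ \bigoplus_{i<j}\Hom(V_i,V_j).$$
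Thus $(h,b)$ is an isolated point of $f^{-1}(O)$, and its contribution to $f^*\theta$ is the Euler class
$$\pm\prod_{i<j}(j-i)^4\,t^{40}.$$
This computation in $\GL(V)/S\times E^5$ makes sense at every point of the connected space $\cH\times T$, and it varies continuously. So the sign is the same at all points of $f^{-1}(O)$. This set is nonempty. It is compact by Lemma \ref{bubble}, and hence finite. The sum of the contributions is therefore a nonzero multiple of $t^{40}$.

Inside the fixed locus of $S^1$, the cycles of $C^{\geq\ell}$ form a closed subvariety disjoint from $O$. Choose a regular neighborhood of it that is also disjoint from $O$. By Lemma \ref{bubble}, if $D^{15}\subset\cH$ is a large ball, then $f$ maps $(\cH-{\rm int}\,D^{15})\times T$ into this neighborhood. Restrict $f$ to $D^{15}\times T$, and attach a collar along which the boundary is retracted onto the subvariety. This creates no new intersections with $O$, and gives the required map $f_\ell$. \qe

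\noindent{\bf Proof of Proposition \ref{rigid}(c).}\hspace{2mm}
Since $D^{15}$ is contractible, it suffices to deform the family of curves $F_*Z$, $b\in T$, to a family of sums of lines. Let $s$ go from $1$ to $0$. The graph of the rational function $sF_1$ is a divisor in $Z\times\P(V_1)$, and it tends to $Z\times\{0\}+F_1^*(\infty)\times\P(V_1)$, continuously in $(s,b)$. Push these divisors forward using $F_2,\dots,F_5$ for the other coordinates. This deforms $F_*Z$ to $(0,F_2,\dots,F_5)_*Z$ plus a sum of lines.

Keep these lines fixed, and repeat the process with $F_2,\dots,F_5$ in turn. After the fifth step only lines remain. This completes the proof of Proposition \ref{rigid}, and with it the proofs of Theorems \ref{second} and \ref{main}. \qe

\end{document}
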